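# Rigorous Bounds on the Nonequilibrium Phase Transition in an Ising Model on the Square Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study square-lattice Ising spins under the Metropolis rule with the energy change $\Delta E$ replaced by $\Delta E+\varepsilon$. A piecewise linear formula has been proposed as the exact transition temperature $T_c(\varepsilon)$ of this model. We prove that the formula is false on $-8<\varepsilon\le-3.82$. In fact $T_c(\varepsilon)=0$ for $\varepsilon\le-4$, where every steady-state correlation is given by a series that converges at all temperatures.

We then prove a quantitative stability theorem near the Onsager temperature $T_c^0$. Any finite-range perturbation of size $(T-T_c^0)^{15/4+\eta}$, $\eta>0$, of an attractive nearest-neighbour equilibrium dynamics leaves it exponentially ergodic. The exponent does not involve the unknown dynamic critical exponent. It follows that $T_c(\varepsilon)\le T_c^0+|\varepsilon|^{4/15-o(1)}$ as $\varepsilon\to0$. It also follows that the nonequilibrium steady state has the Ising exponents $\gamma=7/4$ and $\nu=1$ in a wedge whose tip is the Onsager point.

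**Keywords:** Nonequilibrium, Phase Transition, Ising, Critical Temperature, Ergodicity

## 1 Introduction

The transition temperature and critical exponents of the planar Ising model are known exactly in equilibrium. When the detailed balance condition (DBC) is dropped, the nonequilibrium steady state (NESS) is defined only through the dynamics. Grinstein, Jayaprakash and He [1] argued that up-down symmetric spin-flip dynamics stay in the Ising universality class. The evidence comes mainly from simulations and perturbative renormalization.

Kumar and Dasgupta [2] broke the DBC by adding a constant $\varepsilon$ to the energy change in the Metropolis rule, and studied the model by Monte Carlo simulation. Wordofa and Bekele [3] estimated its transition temperature with a convolutional neural network (CNN) trained in equilibrium. They also proposed a closed formula for $T_c(\varepsilon)$, obtained by averaging effective temperatures. Their network did not find the predicted transition for $-8<\varepsilon<-4$, which they recorded as a failure of the network. A related rule is treated by simulation and mean-field theory in [4].

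The closest rigorous results we know are those of Holley [5] and of Crawford and De Roeck [6]. At a fixed $T>T_c^0$, a small enough perturbation of the equilibrium dynamics remains ergodic, but no bound is given on the admissible size. The proof in [6] needs the perturbation not to act at all in a typical space-time block lasting one relaxation time. A quantitative version of that proof would therefore depend on the dynamic critical exponent, whose value is not known.

In this paper we determine $T_c(\varepsilon)$ exactly for $\varepsilon\le-4$ and bound it near $\varepsilon=-4$, $0$ and $8$. The first result comes from recognizing the model as a noisy threshold voter model and applying classical duality methods [7, 8, 9]. The main new step is a stability criterion with a purely static exponent: it is enough that the perturbation be polynomially smaller than $1/(\xi^2\chi)$. Here $\xi$ and $\chi$ are the equilibrium correlation length and susceptibility. Its proof separates spatial from temporal crossings, as is done for renewal contact processes in [10], but it needs no independence in time below the relaxation time.

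Section 2 defines the model and the coupling we use. Section 3 states the results, and Section 4 compares them with earlier work and lists what remains open. All proofs are in the Appendix.

## 2 Description of the Model and the Coupling Method

Spins $\sigma_x=\pm1$ sit on $\mathbb Z^2$, and $J=k_B=1$. We write $|x|$ for the supremum norm, $Q_r(x)=\{y:|y-x|\le r\}$, and $\sigma_A=\prod_{x\in A}\sigma_x$. The critical coupling is $K_c=1/T_c^0=\frac12\ln(1+\sqrt2)$. For $K<K_c$, $\pi_K$ denotes the zero-field Ising measure with weight $\exp(K\sum_{\langle x,y\rangle}\sigma_x\sigma_y)$. On an $L\times L$ torus the order parameter is $m=L^{-2}|\sum_x\sigma_x|$.

### 2.1 The Modified Metropolis Algorithm

The spin at $x$ flips at rate
$$c_\varepsilon(x,\sigma)=\min\{1,e^{-(\Delta E+\varepsilon)/T}\},\qquad \Delta E=8-4j, \tag{1}$$
where $j$ is the number of neighbours that disagree with $\sigma_x$. On a torus this process has the same steady state as the random-site algorithm of [3].

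The rate increases with $j$, so the dynamics is attractive. Hence it has a unique stationary measure exactly when the magnetization of the all-plus start tends to zero [11]. We define
$$T_c(\varepsilon)=\sup\{T>0:\text{(1) has more than one stationary measure on }\mathbb Z^2\},$$
with $\sup\emptyset=0$. There is no spontaneous magnetization above $T_c(\varepsilon)$.

The DBC holds at $\varepsilon=0$ with $K=1/T$, and at $\varepsilon=8$ with $K=2/T$. For $\varepsilon\le-8$ the spins flip independently. The formula proposed in [3] is
$$\frac{T_c(\varepsilon)}{T_c^0}=\begin{cases}1/2+\varepsilon/16,&-8<\varepsilon<-4,\\ 1+3\varepsilon/16,&-4\le\varepsilon\le4,\\ 3/2+\varepsilon/16,&4<\varepsilon<8.\end{cases}\tag{2}$$

### 2.2 Generating Coupled Trajectories

Fix $a\in(0,1]$. We call $c^0$ *reference rates at coupling $K$* if they

- are translation invariant and attractive,
- depend only on the spin and its four neighbours,
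- satisfy the DBC for the zero-field Ising model at coupling $K$, and
- obey $a\le c^0\le1$.

We call $c$ an *$h$-perturbation of range $\rho$* if $c(x,\cdot)$ depends only on the spins in $Q_\rho(x)$ and
$$e^{-h}c^0\le c\le e^{h}c^0.$$
The rates $c$ need not be attractive, symmetric or translation invariant.

For $K\le K_c$, both $c_0$ and $c_8$ are reference rates with $a=e^{-8K_c}$. Since $u\mapsto\min\{0,-u\}$ is 1-Lipschitz,
$$|\ln(c_\varepsilon/c_{\varepsilon_0})|\le|\varepsilon-\varepsilon_0|/T,\qquad \varepsilon_0\in\{0,8\}.\tag{3}$$

Assume $h\le\ln2$. Give every site an independent Poisson clock of rate 4 on the whole time axis, and attach an independent uniform variable $U\in[0,1]$ to each ring. We call these data the *marks*. At a ring at $x$, set the spin to $+1$ if $U\le P_c(x,\sigma)$ and to $-1$ otherwise, where
$$P_c(x,\sigma)=\begin{cases}c(x,\sigma)/4,&\sigma_x=-1,\\ 1-c(x,\sigma)/4,&\sigma_x=+1.\end{cases}$$
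This produces the dynamics with rates $c$.

The rates $c^\pm=c^0e^{\mp h\sigma_x}$ satisfy the DBC for the Ising model in the field $\pm h$. The functions $P_{c^\pm}$ are increasing in $\sigma$, and
$$P_{c^-}\le P_c\le P_{c^+}.\tag{4}$$
So a nonequilibrium trajectory that starts between two such equilibrium trajectories stays between them.

## 3 Results

We begin with negative $\varepsilon$. Consider the following Markov chain on finite sets of sites. From a nonempty set $A$, choose $x\in A$ uniformly. Choose $B$ uniformly among the 16 even subsets of the set formed by $x$ and its neighbours, and move to $A\triangle B$. Let $N\le\infty$ be the number of steps needed to reach $\emptyset$.

**Theorem 1.**

(a) *Let $-8<\varepsilon\le-4$, $T>0$ and $q=e^{-(8+\varepsilon)/T}$. On $\mathbb Z^2$, and on each torus with $L\ge3$, the stationary measure $\mu$ of (1) is unique, and*
$$\mu(\sigma_A)=\sum_{n\ge0}\mathbb P_A(N=n)\,(1-q)^n.\tag{5}$$
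*Every correlation is real analytic in $T\in(0,\infty)$. With $d$ the graph distance,*
$$0\le\mu(\sigma_x\sigma_y)\le(1-q)^{d(x,y)/2},$$
*and on the torus $\mu(m)\le4/(qL)$. In particular, $T_c(\varepsilon)=0$.*

(b) *For $-4<\varepsilon\le0$,*
$$T_c(\varepsilon)\le\frac{4+\varepsilon}{\ln(4/3)}.$$

Thus the whole first branch of (2) is wrong, and there was no transition for the CNN to find. That branch is the line $q=(\sqrt2-1)^8$, on which (5) has no singularity. The second branch fails at least on $-4\le\varepsilon\le-3.82$. Indeed, with $\delta=4+\varepsilon\le0.18$, it exceeds $0.567+0.425\,\delta$, whereas $T_c\le3.477\,\delta$.

The next theorem applies to all local perturbations of equilibrium dynamics. We write $\|\cdot\|_A$ for the total variation distance between marginals on $A$.

**Theorem 2.** *Fix $\eta\in(0,1)$, $a\in(0,1]$ and $\rho\ge1$. There are $s_0,b,C>0$ with the following property. Let $0<s\le s_0$ and $0\le K\le K_c-s$. Let $c$ be an $h$-perturbation of range $\rho$ of reference rates at coupling $K$, with*
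$$h=s^{15/4+\eta}.$$
*Then $c$ has a unique stationary measure $\mu$. Moreover, for every initial configuration, finite set $A$, time $t\ge0$ and sites $x,y$:*

1. $\|\mathrm{Law}(\sigma(t))-\mu\|_A\le C|A|\exp(-s^bt)$;
2. $|\mathrm{Cov}_\mu(\sigma_x,\sigma_y)|\le C\exp\!\big(-s|x-y|/(C\ln(1/s))\big)$;
3. $\|\mu-\pi_K\|_A\le C|A|\,s^{2+\eta}$.

The number $15/4$ is $2\nu+\gamma$.

**Corollary.** *For every $\kappa\in(0,4/15)$ and all sufficiently small $\delta>0$,*
$$T_c(\pm\delta)\le T_c^0+\delta^\kappa,\qquad T_c(8-\delta)\le2T_c^0+\delta^\kappa.$$

For the NESS of (1), define the susceptibility and the second-moment correlation length by
$$\chi=\sum_x\mu(\sigma_0\sigma_x),\qquad \xi^2=\chi^{-1}\sum_x\|x\|_2^2\,\mu(\sigma_0\sigma_x).$$
Let $\chi_{\rm eq}$ and $\xi_{\rm eq}$ be the same quantities for $\pi_K$.

**Theorem 3.** *Let $(\varepsilon_0,T_0)$ be $(0,T_c^0)$ or $(8,2T_c^0)$, and let $K=1/T$ or $2/T$ respectively. Fix $\eta\in(0,1)$, and let $T\downarrow T_0$ with*
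$$|\varepsilon-\varepsilon_0|\le(T-T_0)^{15/4+\eta}.$$
*Then, uniformly in this wedge,*
$$\chi-\chi_{\rm eq}\to0,\qquad \xi/\xi_{\rm eq}\to1.$$
*Consequently $\chi\asymp(T-T_0)^{-7/4}$ and $\xi=(T-T_0)^{-1+o(1)}$. Also, $\|\mu-\pi_K\|_A\to0$ for squares $A$ of side at most $(T-T_0)^{-1-\eta/8}$.*

The largest of these squares contain many correlation lengths. On them, every classifier with values in $[0,1]$ has asymptotically the same mean output on NESS samples as on equilibrium samples. Inside the wedge, this justifies applying a network trained in equilibrium to nonequilibrium data.

## 4 Summary and Conclusions

Table 1 compares the proved values and bounds with formula (2).

**Table 1.** The transition temperature. Here $\kappa<4/15$ and $\delta>0$ is small.

| $\varepsilon$ | Formula (2), Ref. [3] | This work |
|---|---|---|
| $-6$ | $0.284$ | $0$ |
| $-4$ | $0.567$ | $0$ |
| $-3.9$ | $0.610$ | $\le0.348$ |
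| $\pm\delta$ | $(1\pm3\delta/16)\,T_c^0$ | $\le T_c^0+\delta^\kappa$ |
| $8-\delta$ | $(2-\delta/16)\,T_c^0$ | $\le2T_c^0+\delta^\kappa$ |

Theorem 1 removes the predicted ordered phase from a quarter of the range $-8<\varepsilon<8$. Theorem 2 replaces the qualitative stability of [5, 6], in two dimensions at zero field, by an explicit power law up to the critical point. Theorem 3 proves two of the Ising exponents along curves that reach equilibrium only in the limit.

Several questions are not settled here. For $\varepsilon>-4$ our bounds on $T_c$ are upper bounds only: we do not prove that an ordered phase exists when the DBC fails. We neither confirm nor contradict the numerical values at $\varepsilon=\pm2$. Theorem 3 does not treat the critical point at fixed $\varepsilon\notin\{0,8\}$, or the exponent $\beta$. The constant $s_0$ is not explicit, and we expect that $4/15$ can be replaced by $1$.

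## A Appendix (Supplementary Page)

### A.1 Proof of Theorem 1

Stationary measures exist by compactness. Applying the generator to $\sigma_A$ shows that each of them satisfies
$$\sum_{x\in A}\mu\big(c_\varepsilon(x,\cdot)\,\sigma_A\big)=0.\tag{6}$$

**(a)** For $-8<\varepsilon\le-4$, the rate is $q$ if $j=0$ and $1$ otherwise. This is a threshold voter model with noise. We have
$$\mathbf 1_{j=0}=\prod_{y\sim x}\frac{1+\sigma_x\sigma_y}{2}=\frac1{16}\sum_B\sigma_B,$$
where $B$ runs over the 16 even sets of Section 3. For $A\ne\emptyset$, equation (6) becomes
$$\mu(\sigma_A)=(1-q)\,\frac1{16|A|}\sum_{x\in A}\sum_B\mu(\sigma_{A\triangle B}).$$
Iterate this $n$ times, stopping at $\emptyset$. The remainder is at most $(1-q)^n$ in absolute value. This proves (5), and hence uniqueness. The coefficients in (5) are nonnegative and sum to at most 1, which gives analyticity.

Suppose the chain goes from $\{x,y\}$ to $\emptyset$ in $N$ steps. Each set $B$ used is the set of odd-degree vertices of a set of edges incident to one site. The symmetric difference of these $N$ edge sets has odd vertices exactly $x$ and $y$, so it contains a self-avoiding path joining them. Such a path uses at most two edges at any site. Hence $N\ge d(x,y)/2$, which gives the correlation bound. Finally, on the torus,
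$$\mu(m)^2\le\mu(m^2)\le L^{-2}\Big(\sum_{k\in\mathbb Z}(1-q)^{|k|/2}\Big)^2\le\frac{16}{q^2L^2}.$$

**(b)** We use the Fourier criterion of Holley and Stroock [7]. For $j=0,\dots,4$ the rates are $q,p,1,1,1$, with $p=e^{-(4+\varepsilon)/T}$ and $q$ as before.

Let $e_k$ be the elementary symmetric polynomials in the four variables $\sigma_x\sigma_y$, $y\sim x$. Then
$$\mathbf 1_{j=0}=\frac1{16}\sum_{k=0}^4e_k,\qquad \mathbf 1_{j=1}=\frac1{16}\sum_{k=0}^4(4-2k)e_k.$$
So $c_\varepsilon=\sum_ka_ke_k$, where $a_1,a_2\le0$ and
$$16a_3=1+q-2p,\qquad 16a_4=3+q-4p.$$
Put $\Sigma=\sum_{k\ge1}\binom4k|a_k|$. Evaluating at the all-plus configuration gives $\sum_k\binom4ka_k=q$. Therefore
$$a_0-\Sigma=q-8(a_3)_+-2(a_4)_+.$$
If $p\ge3/4$, then $16a_3\le q-\frac12\le q/2$ and $16a_4\le q$. Hence $a_0-\Sigma\ge5q/8>0$.

For two stationary measures, let $w=\sup_A|\mu(\sigma_A)-\mu'(\sigma_A)|$. Equation (6) gives $a_0w\le\Sigma w$, so $w=0$. The condition $p\ge3/4$ is the same as $T\ge(4+\varepsilon)/\ln(4/3)$. ∎

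### A.2 Equilibrium Estimates

Besides the FKG, Griffiths and GHS inequalities and the standard comparisons of Fortuin–Kasteleyn (FK) measures, we use four published facts.

**(F1)** $\chi_{\rm eq}(K_c-s)\asymp s^{-7/4}$ as $s\downarrow0$. Also $\pi_K(\sigma_0\sigma_x)\le C|x|^{-1/4}$ for $K<K_c$ and $x\ne0$ [12, 13, 14].

**(F2)** For $K\le K_c-s$, $\pi_K(\sigma_0\sigma_x)\le e^{-2s|x|}$. Indeed, the exact decay rate along an axis is $-\ln\tanh K-2K\ge2s$ [15]. Supermultiplicativity turns the rate into a bound, and the Messager–Miracle-Solé inequality [16] extends it off the axis.

**(F3)** (Ding, Song and Sun [17, Theorem 1.1].) For a finite ferromagnetic Ising model with arbitrary real fields, and distinct vertices $o,o'$,
$$\langle\sigma_o\mid\sigma_{o'}=+1\rangle-\langle\sigma_o\mid\sigma_{o'}=-1\rangle\le2\langle\sigma_o\sigma_{o'}\rangle_0,$$
where the right side is computed with all fields equal to zero.

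**(F4)** (Duminil-Copin, Hongler and Nolin [13, Theorem 1.1].) There is $\delta_0>0$ such that, in any rectangle of aspect ratio between $1/4$ and $4$ and under any boundary condition, the critical FK-Ising model has an open crossing between two given opposite sides with probability at most $1-\delta_0$.

### A.3 A Uniform Polynomial Relaxation Time

We need some polynomial bound on the relaxation time, but its degree will not matter. The next lemma follows the two-block scheme that Lubetzky and Sly [18] used at $K_c$. A comparison of likelihood ratios with zero-field FK connections, like the one in Step 1, appears in [19]. We include the proof because we need uniformity in $K$ and in the field.

**Lemma 1.** *There are $C,b_0$ such that the following holds. Let $\pi$ be the Ising measure on a rectangle $V$, with $0\le K\le K_c$, a constant field in $[-1,1]$, and arbitrary boundary spins. Then*
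$$\mathrm{Var}_\pi f\le C|V|^{b_0}\sum_{z\in V}\pi(\mathrm{Var}_zf),$$
*where $\mathrm{Var}_z$ is the conditional variance given all spins other than $\sigma_z$.*

*Proof.* Let $V$ have $n\ge12$ columns and at most $n$ rows, rotating if necessary. Let $S$ and $S'$ be its first and last $\lfloor n/3\rfloor$ columns. Let $Z(\omega,\omega')$ be the joint law of the spins on $S$ and $S'$.

*Step 1.* Write $+$ and $-$ for constant configurations, and put
$$g(\omega,\omega')=\ln\frac{Z(\omega,\omega')\,Z(-,-)}{Z(\omega,-)\,Z(-,\omega')}.$$
The FKG lattice condition passes to marginals, so $g$ increases in each argument. Hence $0\le g\le\Theta:=g(+,+)$.

Contract $S$ and $S'$ to vertices $o$ and $o'$. In the contracted Ising model, the law of $(\sigma_o,\sigma_{o'})$ is proportional to
$$\exp\big(\tfrac14\Theta\,\sigma_o\sigma_{o'}+u\sigma_o+u'\sigma_{o'}\big)$$
for some $u,u'$. Changing the field at $o$ makes $u=0$ without changing $\Theta$. Then (F3) gives
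$$\tanh(\Theta/4)\le\langle\sigma_o\sigma_{o'}\rangle_0.$$

The right side is the FK probability that $o$ is connected to $o'$. Such a connection crosses the rectangle between $S$ and $S'$, whose width lies between $n/3$ and $n$. Raising $K$ to $K_c$, extending this rectangle to height $n$, and wiring its boundary can only increase the crossing probability. By (F4), $\tanh(\Theta/4)\le1-\delta_0$. So $\Theta$ is bounded by a universal constant $\Theta_0$.

*Step 2.* We have $Z=F(\omega)F'(\omega')e^{g}$ for positive functions $F,F'$. Summing gives $(\sum F)(\sum F')\le1$. The product of the two marginals of $Z$ is therefore at most $e^{2\Theta_0}FF'\le e^{2\Theta_0}Z$.

Put $\lambda=e^{-2\Theta_0}$. Then $Z$ is a mixture of the product of its marginals, with weight $\lambda$, and another law with the same marginals. So a function of the spins on $S$ and a function of the spins on $S'$ have correlation coefficient at most $1-\lambda$.

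Let $\Pi,\Pi'$ be the conditional expectations given these two sets of spins, acting on mean-zero functions. Then $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|\le2-\lambda$, which means
$$\lambda\,\mathrm{Var}_\pi f\le\pi(\mathrm{Var}_{V\setminus S}f)+\pi(\mathrm{Var}_{V\setminus S'}f).$$

Both smaller rectangles have area at most $\frac34|V|$, and their conditional measures are of the type allowed in the lemma. Each such reduction costs a factor $2/\lambda$. After at most $\log_{4/3}|V|$ reductions, both sides are shorter than 12. There the inequality holds with a uniform constant, since all probabilities are bounded below. ∎

### A.4 The Set of Possible Disagreements

We now assume the hypotheses of Theorem 2. Constants depend only on $\eta,a,\rho$, and $s$ is taken small. Put
$$\ell=\lceil3s^{-1}\ln(1/s)\rceil,\qquad \alpha=\eta/4.$$
We may assume $2\rho\le\ell\le s^{-2}$.

For a site $x$ and a time $u$, let $X^\pm_{x,u}$ be the chain in $Q_\ell(x)$ with rates $c^\pm$ and boundary spins $\pm1$, started at time $u$ from all spins $\pm1$. All these chains use the same marks. As $u\to-\infty$ they converge monotonically to stationary chains $X_x^\pm$. Define
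$$D_u=\{(x,t):t\ge u,\ X^+_{x,u}\text{ and }X^-_{x,u}\text{ differ at site }x\text{ at time }t\}.$$
Define $D$ in the same way from the stationary chains. These sets have three properties.

- The law of $D$ is invariant under translations of space and time.
- Whether $(x,t)\in D$ depends only on the marks in $Q_\ell(x)$ up to time $t$.
- By (4), two trajectories that follow the rule for $c$ in $Q_\ell(x)$ after time $u$ can differ at $(x,t)$ only if $(x,t)\in D_u$.

Let $\theta=\mathbb P((x,t)\in D)$. Since $X_x^-\le X_x^+$, spin-flip symmetry shows that $\theta$ is the magnetization at the centre of $Q_\ell$ with plus boundary and field $h$.

Regard the boundary as an additional positive field. By GHS, the magnetization is concave along rays of nonnegative fields, so it is at most its linearization at zero field. Griffiths' inequality, (F1) and (F2) then give
$$\theta\le h\,\chi_{\rm eq}(K)+C\ell e^{-2s\ell}\le Cs^{2+\eta}.\tag{7}$$
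In particular,
$$\ell^2\theta\le s^{3\alpha}.\tag{8}$$

A *path* is a right-continuous step function from a compact time interval to $\mathbb Z^2$, with finitely many jumps, each of length at most $\rho$. It is an *$(r,y)$-crossing* if it meets both $Q_r(y)$ and the complement of $Q_{2r}(y)$.

For integers $r\ge\ell$, let $\psi(r,v)$ be the probability that $D$ contains the graph of an $(r,y)$-crossing within a given closed time interval of length $v$. A crossing can be shortened so that it stays in $Q_{3r}(y)$. This event therefore depends only on the marks in $Q_{4r}(y)$.

**Lemma 2.** *Let $H=\lceil s^{-\alpha}\rceil$. For every integer $k\ge0$ there is a constant $C_k$, independent of $s$, such that*
$$\psi(10^k\ell,H^k)\le C_k\,s^{3\alpha}.$$

So a fixed number of enlargements of the spatial scale reaches any polynomial time scale. This is what removes the dynamic exponent.

*Proof.* *Initial scale.* Suppose $(x,t)\in D$ for some $t\in[0,1]$. By the strong Markov property at the first such time, with probability $e^{-4}$ the clock at $x$ does not ring during the next unit of time. In that case $x$ stays in $D$ for that unit. The expected time that $x$ spends in $D$ during $[0,2]$ is $2\theta$. Hence
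$$\psi(\ell,1)\le2e^4|Q_\ell|\,\theta\le C_0s^{3\alpha}.$$

*Longer times.* Divide an interval of length $Hv$ into $H$ equal parts. A shortened crossing either takes place within one part, or is present in $Q_{3r}(y)$ at one of the $H+1$ division times. Thus
$$\psi(r,Hv)\le H\,\psi(r,v)+(H+1)\,|Q_{3r}|\,\theta.\tag{9}$$

*Larger distances.* A $(10r,y)$-crossing passes within distance $\rho\le r/2$ of each of the square contours $|z-y|=10r$ and $|z-y|=20r$. These contours contain 80 and 160 points of $y+r\mathbb Z^2$. Every point of a contour is within $r/2$ of one of its grid points.

The path therefore meets $Q_r(y_1)$ and $Q_r(y_2)$ for a grid point $y_1$ on the first contour and a grid point $y_2$ on the second. Since $|y_1-y_2|\ge10r$, it is both an $(r,y_1)$-crossing and an $(r,y_2)$-crossing. For fixed $y_1,y_2$ these two events depend on disjoint sets of marks. Thus, for every $v$,
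$$\psi(10r,v)\le12800\,\psi(r,v)^2.\tag{10}$$

*Induction.* Assume the bound for $k$. By (8), (9) and $H\le2s^{-\alpha}$,
$$\psi(10^k\ell,H^{k+1})\le C_k'\,s^{2\alpha}.$$
Then (10) gives $\psi(10^{k+1}\ell,H^{k+1})\le C_{k+1}s^{4\alpha}\le C_{k+1}s^{3\alpha}$. ∎

### A.5 Proof of Theorem 2

Fix an integer $k$ with $k\alpha\ge4b_0+7$, and put
$$R=10^k\ell,\qquad \tau=H^k.$$

**Step 1: the bounding chains reach stationarity.** The chains $X^\pm$ are reversible, with rates at least $a/2$. By Lemma 1, their spectral gaps are at least $C^{-1}\ell^{-2b_0}$. Since $\tau\ge s^{-1}\ell^{2b_0+3}$, the product of gap and $\tau$ is at least $\ell^3$ for small $s$.

Their stationary probabilities are at least $e^{-C\ell^2}$. So after time $\tau$, their total variation distance from stationarity is at most $e^{C\ell^2-\ell^3}$.

By monotonicity, the same number bounds the probability that $X^\pm_{x,u}$ and $X^\pm_x$ differ at a given site at time $u+\tau$. Once they agree everywhere, they agree forever. Therefore
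$$\mathbb P\big(D_u\ne D\text{ on }\{x\}\times[u+\tau,\infty)\big)\le2|Q_\ell|\,e^{C\ell^2-\ell^3}.\tag{11}$$

**Step 2: bad blocks are rare.** For $(y,i)\in\mathbb Z^2\times\mathbb Z$, the block $(y,i)$ is
$$\big(Ry+[0,R)^2\big)\times[i\tau,(i+1)\tau).$$
Call it *bad* if the set $D_{(i-1)\tau}$ either meets $Q_{2R}(Ry)\times\{i\tau\}$, or contains an $(R,Ry)$-crossing during $[i\tau,(i+1)\tau]$.

This event depends only on the marks in $Q_{4R}(Ry)\times((i-1)\tau,(i+1)\tau]$. By (11), its probability is at most
$$\vartheta:=|Q_{2R}|\,\theta+\psi(R,\tau)+2|Q_{3R}|\,|Q_\ell|\,e^{C\ell^2-\ell^3}.$$
Since $k$ is fixed, (8) and Lemma 2 show that $\vartheta\to0$ as $s\to0$. The convergence is uniform in $K$ and in the rates.

**Step 3: loss of memory.** Fix $x$, $n$ and $t$. We claim that, outside an event of probability at most
$$C\exp\big(-\min\{t/\tau,\ n/R\}\big),\tag{12}$$
any two trajectories that follow the rule for $c$ in $Q_n(x)$ during $(0,t]$ agree at $(x,t)$. We may assume that the minimum in (12) exceeds 8.

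Suppose they disagree. A new disagreement can appear at a site of $Q_n(x)$ only if a site within distance $\rho$ already disagrees. Tracing backwards from $(x,t)$ gives a path of disagreements that reaches time $0$ or leaves $Q_n(x)$. Record the blocks it visits until it first goes below time $\tau$ or leaves $Q_{n-5R}(x)$.

Every recorded block $(y,i)$ is bad. To see this, follow the path backwards from its visit to the block. It either stays in $Q_{2R}(Ry)$ down to time $i\tau$, or leaves that box first. Every site $z$ on this portion has $Q_\ell(z)\subset Q_n(x)$, because $\rho+\ell\le2R$. Also $i\ge1$. The portion therefore lies in $D_{(i-1)\tau}$, and one of the two conditions for badness holds.

Consecutive recorded blocks have indices at supremum distance at most 1. Erasing loops gives a self-avoiding sequence of at least
$$M=\lfloor\min\{t/\tau,\ n/R\}\rfloor-7$$
bad blocks, starting from the block of $(x,t)$. There are at most $26^M$ possible sequences of length $M$.

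Two blocks depend on disjoint sets of marks if $|y-y'|\ge9$ or $|i-i'|\ge2$. Each sequence thus contains at least $M/867$ blocks with jointly independent states, where $867=17^2\cdot3$. For small $s$ the total probability is at most $(26\,\vartheta^{1/867})^M\le e^{-M}$. This proves (12).

**Step 4: the three conclusions.** Let $\mu$ be a stationary measure. Apply (12), with $n$ large, to a stationary trajectory and a trajectory with any other initial state. Since $\tau\le s^{-b}$ for a fixed $b$, summing over $x\in A$ proves conclusion 1, and with it uniqueness.

For conclusion 2, take the largest integer $n<|x-y|/2$. Compare the stationary trajectory with the one that starts from all plus and updates only the sites in $Q_n(x)$. Do the same in $Q_n(y)$. The two restricted trajectories are independent. By (12) with $t$ large, each differs from the stationary one at its centre with probability at most $Ce^{-n/R}$. Hence $|\mathrm{Cov}_\mu(\sigma_x,\sigma_y)|\le Ce^{-n/R}$, and $R\le Cs^{-1}\ln(1/s)$.

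For conclusion 3, run $c$ from $\mu$ and $c^0$ from $\pi_K$ with the same marks. Both rules satisfy (4), so the two trajectories can differ at $(x,t)$ only if $(x,t)\in D_0$. The probability of this tends to $\theta$ as $t\to\infty$. Summing over $x\in A$ and using (7) completes the proof. ∎

### A.6 The Transition Temperature and the Critical Exponents

*Proof of the Corollary.* Choose $\eta\in(0,1)$ with $\kappa(15/4+\eta)<1$, and put
$$s=K_c-\frac1{T_c^0+\delta^\kappa}\asymp\delta^\kappa.$$
For every $T\ge T_c^0+\delta^\kappa$ we have $K=1/T\le K_c-s$. For small $\delta$ we also have $\delta/T\le K_c\delta\le s^{15/4+\eta}$. By (3) and Theorem 2, the stationary measure for $\varepsilon=\pm\delta$ is unique at all these temperatures.

Near $\varepsilon=8$, use the reference rates $c_8$, with $K=2/T$ and $s=K_c-2/(2T_c^0+\delta^\kappa)$. ∎

*Proof of Theorem 3.* Put $s=K_c-K\asymp T-T_0$. By (3), Theorem 2 applies with $\eta/2$ in place of $\eta$. Uniqueness and spin-flip symmetry give $\mu(\sigma_x)=0$.

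Let $n=s^{-1}\ln^3(1/s)$ and
$$\Delta(x)=|\mu(\sigma_0\sigma_x)-\pi_K(\sigma_0\sigma_x)|.$$
Conclusion 3 gives $\Delta(x)\le Cs^{2+\eta/2}$ for every $x$. By conclusion 2 and (F2), the sum $\sum_{|x|>n}|x|^2\Delta(x)$ is at most a power of $1/s$ times $e^{-\ln^2(1/s)/C}$, so it tends to zero. Hence
$$\sum_x\Delta(x)\le Cn^2s^{2+\eta/2}+o(1)\to0,\qquad \sum_x|x|^2\Delta(x)=o(s^{-2}).\tag{13}$$
The first estimate gives $\chi-\chi_{\rm eq}\to0$.

By (F1), for a small fixed $\delta_1>0$, the sites with $|x|\le\delta_1/s$ contribute at most half of $\chi_{\rm eq}$. So $\xi_{\rm eq}\ge C^{-1}s^{-1}$. Splitting the second moment at $|x|=\ell$ and using (F2) gives $\xi_{\rm eq}\le Cs^{-1}\ln(1/s)$.

The equilibrium second moment $\chi_{\rm eq}\xi_{\rm eq}^2$ is therefore at least $C^{-1}s^{-15/4}$. The second estimate in (13) now gives $\xi/\xi_{\rm eq}\to1$, and the two exponents follow.

Finally, if $|A|\le Cs^{-2-\eta/4}$, conclusion 3 gives $\|\mu-\pi_K\|_A\le Cs^{\eta/4}\to0$. ∎

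### Abbreviations

| Abbreviation | Meaning |
|---|---|
| CNN | Convolutional neural network |
| DBC | Detailed balance condition |
| FK | Fortuin–Kasteleyn |
| FKG | Fortuin–Kasteleyn–Ginibre |
| GHS | Griffiths–Hurst–Sherman |
| NESS | Nonequilibrium steady state |

### Data Availability

No simulations were run and no data were generated.

## References

1. G. Grinstein, C. Jayaprakash and Y. He, Statistical mechanics of probabilistic cellular automata, *Phys. Rev. Lett.* 55 (1985) 2527.
2. M. Kumar and C. Dasgupta, Nonequilibrium phase transition in an Ising model without detailed balance, *Phys. Rev. E* 102 (2020) 052111.
3. D. Wordofa and M. Bekele, Machine learning of nonequilibrium phase transition in an Ising model on square lattice, arXiv:2307.11901.
4. D. W. Tola and M. Bekele, Nonequilibrium phase transition in a 2D ferromagnetic spins with effective interactions, arXiv:2403.06162.
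5. R. Holley, Possible rates of convergence in finite range, attractive spin systems, *Contemp. Math.* 41 (1985) 215.
6. N. Crawford and W. De Roeck, Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations, arXiv:1612.02620.
7. R. Holley and D. Stroock, Dual processes and their application to infinite interacting systems, *Adv. Math.* 32 (1979) 149.
8. D. Griffeath, *Additive and Cancellative Interacting Particle Systems*, Springer, 1979.
9. J. T. Cox and R. Durrett, Nonlinear voter models, in *Random Walks, Brownian Motion, and Interacting Particle Systems*, Birkhäuser, 1991, 189–201.
10. L. R. Fontes, T. S. Mountford, D. Ungaretti and M. E. Vares, Renewal contact processes: phase transition and survival, arXiv:2101.06207.
11. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
12. T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region, *Phys. Rev. B* 13 (1976) 316.
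13. H. Duminil-Copin, C. Hongler and P. Nolin, Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model, *Comm. Pure Appl. Math.* 64 (2011) 1165.
14. H. Duminil-Copin and I. Manolescu, Planar random-cluster model: scaling relations, *Forum Math. Pi* 10 (2022) e23.
15. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
16. A. Messager and S. Miracle-Solé, Correlation functions and boundary conditions in the Ising ferromagnet, *J. Stat. Phys.* 17 (1977) 245.
17. J. Ding, J. Song and R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Related Fields* 186 (2023) 477.
18. E. Lubetzky and A. Sly, Critical Ising on the square lattice mixes in polynomial time, *Comm. Math. Phys.* 313 (2012) 815.
19. OpenAI, Buffered comparison and stopping-band resolution in critical Ising, preprint (2026), github.com/openai/math.
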